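\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\Fqn}{{\mathbb F_{q^n}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}

\title{Short proofs for regular fat linear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smaldore, Zanella and Zullo constructed two families of regular fat linear sets in $\PG(k-1,q^{\ell t})$, one for $\ell=2$ and one for $\ell>2$. We obtain both from a single argument of a few lines, which uses only a $2\times2$ minor and the minimal polynomial of one element. A similar computation proves their theorem on the quadrinomial $\phi_{m,\sigma}$, and gives the number of points of weight two that they left undetermined. Their lower bound on the number of points of weight greater than one is proved by double counting.
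\end{abstract}

\noindent\textbf{Keywords:} Linear set, Linearized polynomial, Sidon space, Scattered polynomial

\noindent\textbf{MSC Classification:} 51E20, 11T06

\section{Introduction}

Linear sets, which go back to Lunardon \cite{Lun}, are often studied through the weights of their points. In the scattered linear sets of Blokhuis and Lavrauw \cite{BL} every weight is one. The clubs of Fancsali and Sziklai \cite{FS} have one exceptional point, and linear sets with two exceptional points are treated in \cite{NPSZ}. Smaldore, Zanella and Zullo \cite{SZZ} brought these cases together under the name of \emph{regular fat} linear sets, by allowing $r$ exceptional points with a common weight $i$.

The main result of \cite{SZZ} provides examples in which both $r$ and $i$ exceed two. They are defined by the Cartesian powers $T^k$ of a subspace
\[
T=\{x+wx^{q^s}\colon x\in I\}\subseteq\F_{q^{\ell t}},\qquad I\subseteq\F_{q^t},
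\]
and their exceptional points form the subgeometry $\PG(k-1,q)$. The cases $\ell=2$ and $\ell>2$ are Theorems~3.2 and~3.9 of that paper, and have separate proofs. The same paper shows that the polynomial
\begin{equation}\label{e:phi}
\phi_{m,\sigma}=X^{\sigma^{t-1}}+X^{\sigma^{2t-1}}+m(X^\sigma-X^{\sigma^{t+1}})
\end{equation}
of \cite{SZZ2} is regular fat for each $m\in\F_{q^t}^*$, and it bounds $r$ from below through the MacWilliams identities for rank-metric codes.

In this paper we prove the two construction theorems together, in full strength and from first principles. If two vectors of $T^k$ are proportional, each of their $2\times2$ minors is a quadratic equation for $w$. The hypothesis on $w$ makes the constant terms vanish, and one subtraction finishes the proof. We also give short proofs of the theorem on $\phi_{m,\sigma}$ and of the bound. No proof below relies on a cited result. The closest earlier arguments, due to Roth, Raviv and Tamo \cite{RRT} and to Giannoni \cite{Gia}, are described in Section~\ref{s:regular}.

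\subsection{Organization of the paper}

Section~\ref{s:regular} recalls the definition and the known proofs. The main proof is that of Theorem~\ref{t:main} in Section~\ref{s:examples}, and it does not depend on the later sections. Section~\ref{s:phi} deals with $\phi_{m,\sigma}$, and Section~\ref{s:bound} with the bound. In Section~\ref{s:conclusions} we compute the remaining value of $r$ for $\phi_{m,\sigma}$.

\subsection{Notation}

A point of $\PG(k-1,q^n)$ is identified with a one-dimensional subspace $\la v\ra$ of $\F_{q^n}^k$. An $\Fq$-subspace $U$ of $\F_{q^n}^k$ defines the \emph{linear set} $L_U=\{\la v\ra\colon 0\ne v\in U\}$, of \emph{rank} $\dim_\Fq U$. The \emph{weight} of a point $P$ is $\dim_\Fq(P\cap U)$. If $\phi$ is a $q$-polynomial over $\Fqn$, then $L_\phi$ is the linear set defined by its graph $\{(x,\phi(x))\colon x\in\Fqn\}$.

Throughout, $t$ divides $n$, $K=\F_{q^t}$, and $\sigma$ is a power of $q$ whose exponent is coprime to $t$. Thus the elements of $K$ fixed by $x\mapsto x^\sigma$ are those of $\Fq$. On vectors this map acts coordinatewise. Norms and traces are written $\N_{q^a/q^b}$ and $\Tr_{q^a/q^b}$. For odd $q$ we put
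\[
E=\{x\in\F_{q^{2t}}\colon x^{q^t}=-x\},\qquad E^*=E\setminus\{0\}.
\]

\section{Regular fat linear sets}\label{s:regular}

\begin{defn}[\cite{SZZ}]
Let $r\ge0$ and $i\ge2$. A linear set is \emph{$(r,i)$-regular fat} if each of its points has weight $1$ or $i$, weight $i$ occurs exactly $r$ times, and weight $1$ occurs at least once. It is \emph{scattered} if only weight $1$ occurs.
\end{defn}

\subsection{Known proofs}

In \cite{SZZ} one fixes a point and splits the equations for its intersection with $T^k$ into components over $K$. For $\ell=2$, elimination produces a linearized equation, to which a theorem of Gow and Quinlan \cite{GQ} is applied. Van de Voorde and Zullo \cite[Section~4.2]{VZ} argue in this way for $k=2$. For $\ell>2$, the field is decomposed into eigenspaces of $x\mapsto x^{q^t}$, and three components are examined in turn.

A second proof can be assembled from the theory of Sidon spaces. Roth, Raviv and Tamo \cite[Section~III]{RRT} expand a product of two elements of $T$ as a quadratic polynomial in $w$. They recover its coefficients from its value, with separate arguments for degree two and for higher degree, and they identify the two factors from its roots. So $T$ is a Sidon space. By \cite[Lemma~34]{RRT} this bounds $\dim_\Fq(T\cap\alpha T)$, and the theorem on block products of Qiu, Smaldore, Wang, Zanella and Zullo \cite[Theorem~4.2]{QSWZZ} then gives the weights in $L_{T^k}$.

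For $\phi_{m,\sigma}$, the proof in \cite{SZZ} combines the scatteredness theorem of \cite{SZZ2}, explicit equivalences with $T^2$ and with a family from \cite{NPSZ}, and a case analysis of a system of two equations.

\subsection{What is borrowed}

The quadratic expansion, and the hypothesis on $w$ in Theorem~\ref{t:main}, come from \cite{RRT}. We apply the expansion to a minor instead of a product. The factorization, the Sidon property and the passage through $T\cap\alpha T$ are then no longer needed.

Giannoni \cite[Section~3]{Gia} expands a determinant of the same kind, to decide when $\{uz+Pz\colon z\in K^2\}\subseteq\F_{q^{2t}}^2$ is scattered for a semilinear map $P$. He also separates the case of $K$-proportional vectors, and reduces the other case to a trace condition. For $k=2$ and $n=2t$ our computations are specializations of his, and our proof of the scattered case of Theorem~\ref{t:summary} is essentially his. What we add is that this computation determines all the weights of the linear sets of \cite{SZZ}, and that for $T^k$ a single argument serves for every $k$ and every $\ell$.

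\section{The two constructions}\label{s:examples}

\begin{thm}\label{t:main}
Let $w\in\Fqn$ have degree $d$ over $K$. Assume that either $d\ge3$, or $d=2$ and $\N_{q^{2t}/q}(w)\ne1$. Let $I$ be an $\Fq$-subspace of $K$ of dimension $i\ge2$, and put $T=\{x+wx^\sigma\colon x\in I\}$. Then, for all $k>1$, the linear set $L_{T^k}\subseteq\PG(k-1,q^n)$ has rank $ki$ and is $((q^k-1)/(q-1),i)$-regular fat. Its points of weight $i$ are those of $\PG(k-1,q)$.
\end{thm}

\begin{proof}
Write $f(x)=x+wx^\sigma$ for $x\in K^k$. This map is $\Fq$-linear, and it is injective because $w\notin K$. So $T^k=f(I^k)$ has dimension $ki$.

Let a point $P$ contain $f(x)$ and $f(y)$, with $x\ne0$. For any indices $j,h$, the corresponding minor of these two vectors is zero:
\[
0=\begin{vmatrix}x_j+wx_j^\sigma&x_h+wx_h^\sigma\\ y_j+wy_j^\sigma&y_h+wy_h^\sigma\end{vmatrix}
=z+cw+z^\sigma w^2,\qquad z=x_jy_h-x_hy_j,\quad c\in K.
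\]
If $z\ne0$, then $d=2$ and $\N_{q^{2t}/q^t}(w)=z/z^\sigma$, whence $\N_{q^{2t}/q}(w)=1$, which is excluded. So every such $z$ is zero, that is, $y=\lambda x$ with $\lambda\in K$. Now $P$ contains
\[
f(y)-\lambda f(x)=(\lambda^\sigma-\lambda)\,wx^\sigma .
\]
If $\lambda\notin\Fq$, then $P$ contains $x^\sigma$, and therefore also $x=f(x)-wx^\sigma$. The ratios of the coordinates of $x$ are then fixed by $\sigma$, so $P\in\PG(k-1,q)$. Hence every point outside $\PG(k-1,q)$ has weight at most one.

A point of $\PG(k-1,q)$ is $\la a\ra$ for some $a\in\F_q^k$ with a coordinate equal to $1$. Since $\la a\ra\cap T^k=Ta$, its weight is $i$. Finally, if $\alpha,\beta\in T$ are $\Fq$-independent, then $\la(\alpha,\beta,0,\ldots,0)\ra$ lies in $L_{T^k}\setminus\PG(k-1,q)$ and so has weight one.
\end{proof}

It remains to check that the elements used in \cite{SZZ} satisfy the hypothesis.

\subsection{The construction in $\PG(k-1,q^{2t})$}

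\begin{cor}[{\cite[Theorem~3.2]{SZZ}}]
The conclusion of Theorem~\ref{t:main} holds when $q$ is odd, $n=2t$, $w\in E^*$ and $\N_{q^t/q}(w^2)\ne(-1)^t$.
\end{cor}
\begin{proof}
As $w^{q^t}=-w\ne w$, we have $d=2$ and $\N_{q^{2t}/q}(w)=\N_{q^t/q}(-w^2)\ne1$.
\end{proof}

\subsection{The construction in $\PG(k-1,q^{\ell t})$, $\ell>2$}

\begin{cor}[{\cite[Theorem~3.9]{SZZ}}]
Let $\ell>2$ divide $q^t-1$, and let $\varepsilon\in K^*$ have order $\ell$. The conclusion of Theorem~\ref{t:main} holds when $n=\ell t$, $w\ne0$ and $w^{q^t}=\varepsilon w$.
\end{cor}
\begin{proof}
The conjugates of $w$ over $K$ are the $\ell$ elements $\varepsilon^jw$. So $d=\ell\ge3$.
\end{proof}

\section{The polynomial $\phi_{m,\sigma}$}\label{s:phi}

Here $q$ is odd, $t\ge3$, $n=2t$, $\sigma=q^J$ with $\gcd(J,2t)=1$, and $m\in K^*$. We write $\phi$ for the polynomial \eqref{e:phi}. Recall that $\Fqn=K\oplus E$, $KE=E$, $EE=K$ and $E^\sigma=E$. Let $M_+$ and $M_-$ be the sets of $(\sigma+1)$-th and $(\sigma-1)$-th powers of elements of $E^*$.

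These sets are disjoint. Indeed, $y^{q^t-1}=-1$ on $E^*$, so the $(q^t-1)/2$-th power of an element of $M_\pm$ is $(-1)^{(\sigma\pm1)/2}$, and the two signs differ.

Let $V=K\times E$, a two-dimensional $K$-space. For $u=(a,b)\in V$ put
\[
g(u)=(a^\sigma+b,\ a+mb^\sigma),\qquad \nu(u)=a^{\sigma+1}-mb^{\sigma+1}\in K.
\]
Since $J$ is odd, $\phi(a^\sigma+b)=2(a+mb^\sigma)$. After halving the second coordinate, the graph of $\phi$ is therefore $g(V)$. For $u\ne0$, the weight of $P_u=\la g(u)\ra$ is the dimension of the $\Fq$-space
\[
W_u=\{v\in V\colon\det(g(u),g(v))=0\}.
\]
For $v=(c,d)$, expanding gives
\begin{equation}\label{e:det}
\det(g(u),g(v))=(m\Delta^\sigma-\Delta)+B(u,v),
\end{equation}
where
\[
\Delta=\Delta(u,v)=ad-bc\in E,\qquad B(u,v)=a^\sigma c-ac^\sigma+m(bd^\sigma-b^\sigma d)\in K.
\]
Note that $B$ is additive in $v$, and that
\begin{equation}\label{e:line}
B(u,\lambda u)=(\lambda-\lambda^\sigma)\,\nu(u)\qquad(\lambda\in K).
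\end{equation}
Put $Z=\{z\in E\colon mz^\sigma=z\}$. A nonzero $z\in E$ lies in $Z$ when $m=(z^{-1})^{\sigma-1}$, and the ratio of two such elements is fixed by $\sigma$. So $\dim_\Fq Z=1$ if $m\in M_-$, and $Z=0$ otherwise.

\begin{lem}\label{l:key}
For $u\neq0$, the $\Fq$-linear map $v\mapsto\Delta(u,v)$ sends $W_u$ into $Z$. Its kernel on $W_u$ is $Ku$ if $\nu(u)=0$, and $\Fq u$ otherwise.
\end{lem}
\begin{proof}
The two summands in \eqref{e:det} lie in $E$ and in $K$, so $v\in W_u$ exactly when $\Delta\in Z$ and $B(u,v)=0$. Moreover, $\Delta=0$ exactly when $v\in Ku$. Now apply \eqref{e:line}.
\end{proof}

For $u=(a,b)\ne0$, the equation $\nu(u)=0$ says that $b\ne0$ and that $y=a/b\in E^*$ satisfies $y^{\sigma+1}=m$. In particular, $\nu$ has a nontrivial zero if and only if $m\in M_+$.

\subsection{Case 1: $m\notin M_-$}

\begin{prop}\label{p:case1}
Let $m\notin M_-$. If $m\notin M_+$, then $L_\phi$ is scattered. If $m\in M_+$, then $L_\phi$ is $(r,t)$-regular fat, with $r=2$ for odd $t$ and $r=q+1$ for even $t$.
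\end{prop}
\begin{proof}
Here $Z=0$. By Lemma~\ref{l:key}, $W_u=Ku$ if $\nu(u)=0$, and $W_u=\Fq u$ otherwise. So the weights are $t$ and $1$, the latter occurs at $u=(1,0)$, and the points of weight $t$ correspond bijectively to the solutions $y\in E^*$ of $y^{\sigma+1}=m$.

There are no solutions if $m\notin M_+$. Otherwise they form a coset of $G=\{\lambda\in K\colon\lambda^{\sigma+1}=1\}$. The elements of $G$ are fixed by $\sigma^2$, so they lie in $\Fq$ for odd $t$ and in $\F_{q^2}$ for even $t$. On these fields $\lambda^{\sigma+1}=\lambda^{q+1}$, so $|G|$ is $2$ or $q+1$ respectively.
\end{proof}

\subsection{Case 2: $m\in M_-$}

Now $m\notin M_+$, so $\nu(u)\ne0$ for $u\ne0$. By Lemma~\ref{l:key}, \emph{every weight is at most two}. The definition also requires a point of weight one, a matter not discussed in \cite{SZZ} in this case. To find one, fix a nonzero $z\in Z$, and for $u=(a,b)\ne0$ put
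\begin{equation}\label{e:theta}
\Theta(u)=\frac{z^\sigma\bigl(ma^{\sigma^2}b-m^\sigma ab^{\sigma^2}\bigr)}{\nu(u)^{\sigma+1}}\in K .
\end{equation}
Then $\Theta(\mu u)=\mu^{-2\sigma}\Theta(u)$ for $\mu\in K^*$. The criterion below is stated without proof in \cite[Theorem~4.8]{SZZ}.

\begin{prop}\label{p:case2}
The point $P_u$ has weight two if and only if $\Tr_{q^t/q}(\Theta(u))=0$. At least one point has weight one.
\end{prop}
\begin{proof}
By Lemma~\ref{l:key}, the weight is two exactly when some $v$ has $\Delta(u,v)=z$ and $B(u,v)=0$. The first equation has the solutions $v=v_0+\lambda u$, $\lambda\in K$, where $v_0=z\nu(u)^{-1}(mb^\sigma,a^\sigma)\in V$. Substituting and using \eqref{e:line}, we get
\[
B(u,v_0+\lambda u)=\nu(u)\bigl(\Theta(u)+\lambda-\lambda^\sigma\bigr).
\]
The map $\lambda\mapsto\lambda^\sigma-\lambda$ on $K$ has kernel $\Fq$, so its image is the whole kernel of the trace. This proves the criterion.

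As $t\ge3$, the function $a\mapsto a^{\sigma^2}/a$ is not constant on $K^*$, so $\Theta(u)\ne0$ for some $u$. The elements $\mu^{-2\sigma}$ are all the nonzero squares of $K$. They span $K$ over $\Fq$, because $4x=(x+1)^2-(x-1)^2$. Hence some $\Theta(\mu u)$ has nonzero trace.
\end{proof}

\subsection{Summary}

The two cases together give the following.

\begin{thm}[{\cite[Theorem~4.9]{SZZ}}]\label{t:summary}
Let $q$ be odd, $t\ge3$, $\sigma=q^J$ with $\gcd(J,2t)=1$, and $m\in\F_{q^t}^*$. The linear set $L_{\phi_{m,\sigma}}\subseteq\PG(1,q^{2t})$ is
\begin{itemize}
\item $(r,2)$-regular fat for some $r$, if $m\in M_-$;
\item $(2,t)$-regular fat, if $m\in M_+$ and $t$ is odd;
\item $(q+1,t)$-regular fat, if $m\in M_+$ and $t$ is even;
\item scattered, for every other $m$.
\end{itemize}
\end{thm}

\section{The bound on $r$}\label{s:bound}

A familiar way to bound the rank of a scattered linear set is to intersect $U$ with a scalar multiple of itself. Summing over all scalars gives the bound of \cite{SZZ} without codes or duality. Square brackets denote Gaussian binomial coefficients.

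\begin{thm}[{\cite[Theorem~5.9]{SZZ}}]
An $(r,i)$-regular fat linear set $L_U$ of rank $\rho$ in $\PG(k-1,q^n)$ satisfies
\[
r\ \ge\ \frac{(q^{2\rho-nk}-1)(q^n-q)}{(q^i-1)(q^i-q)}=\frac{(q^{2\rho-nk}-1)\qbin n2}{(q^n-1)\qbin i2}.
\]
\end{thm}
\begin{proof}
Count the pairs $(u,\alpha)$ with $0\ne u\in U$, $\alpha\in\Fqn\setminus\Fq$ and $\alpha u\in U$. A point of weight $j$ contributes $(q^j-1)(q^j-q)$ pairs, so the total is $r(q^i-1)(q^i-q)$. Each of the $q^n-q$ scalars contributes at least $q^{2\rho-nk}-1$ pairs, since $\dim_\Fq(U\cap\alpha^{-1}U)\ge2\rho-nk$.
\end{proof}

\section{Conclusions}\label{s:conclusions}

Both constructions of \cite{SZZ}, and the weights of $L_{\phi_{m,\sigma}}$, follow from expanding a $2\times2$ determinant. We have not revisited the results of that paper on equivalence classes and polynomial forms. We end with a by-product, not needed above: the integer $r$ in the first item of Theorem~\ref{t:summary}.

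\begin{prop}
In the setting of Section~\ref{s:phi}, let $m\in M_-$. The number of points of weight two of $L_\phi$ is
\[
r=\frac{q^{2t-1}+q^{t+1}-q^t-1}{q^2-1}\quad(t\text{ odd}),\qquad
r=\frac{(q^t-1)(q^{t-1}+1)}{q^2-1}\quad(t\text{ even}).
\]
\end{prop}
\begin{proof}
By Proposition~\ref{p:case2}, $r(q^2-1)$ is the number of nonzero $u\in V$ for which $\Theta(u)$ has trace zero. We count them on each of the $q^t+1$ lines $Ku$.

Let $e$ be the number of lines on which $\Theta$ vanishes. By \eqref{e:theta}, these are the lines $a=0$ and $b=0$, and those for which $y=a/b\in E^*$ satisfies $(y^{\sigma+1})^{\sigma-1}=m^{\sigma-1}$. For odd $t$, the map $y\mapsto y^{\sigma^2-1}$ is $(q-1)$-to-one from $E^*$ to the group of $(\sigma-1)$-th powers in $K^*$. That group has order $(q^t-1)/(q-1)$, so the map is onto and $e=q+1$. For even $t$, a solution would satisfy $y^{\sigma+1}\in m\F_q^*$. Every element of $\F_q^*$ is a $(\sigma+1)$-th power in $\F_{q^2}\subseteq K$, so this would give $m\in M_+$. Hence $e=2$.

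Let $h_+$ and $h_-$ count the nonzero squares and the nonsquares of trace zero in $K$, so that $h_++h_-=q^{t-1}-1$. On any other line $Ku$, the function $\Theta$ takes each value in the square class of $\Theta(u)$ twice. That line contributes $2h_+$ or $2h_-$ vectors, according to the class.

For odd $t$, multiplication by a nonsquare of $\Fq$ shows that $h_+=h_-$. For even $t$, fix $b\in E^*$; the lines in question are $K(a,b)$ with $a\in K^*$. The numerator in \eqref{e:theta} is additive in $a$ and, as $e=2$, injective, so it runs through $K^*$. The denominator is a square, so the two classes occur equally often. In both cases the mean contribution of these lines is $q^{t-1}-1$. Therefore
\[
r(q^2-1)=e(q^t-1)+(q^t+1-e)(q^{t-1}-1),
\]
which gives the stated values.
\end{proof}

\end{document}
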